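\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\begin{document}
\title{Planar triangulations with few Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $4$-connected planar triangulation on $n$ vertices has $\Omega(n^2)$ Hamiltonian cycles. Superpolynomial bounds have been known only under restrictions on the separating $4$-cycles or on the vertices of degree $4$. In this paper we determine which $4$-connected planar triangulations have few Hamiltonian cycles: their number is at most quasi-polynomial in $n$ if and only if the vertices can be covered by polylogarithmically many pieces of two explicit kinds. We also show that bounded degree forces $2^{\Omega(n^{1/3})}$ Hamiltonian cycles.
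\end{abstract}

\section{Introduction}
Whitney \cite{Wh} proved in 1931 that every $4$-connected planar triangulation is Hamiltonian, and Tutte \cite{Tu} extended this to all $4$-connected planar graphs. How many Hamiltonian cycles such a graph must have, and what it looks like if it has few, are long-standing questions.

By a \emph{triangulation} we always mean a $4$-connected plane graph all of whose faces are triangles. We write $h(G)$ for the number of Hamiltonian cycles of $G$.

Hakimi, Schmeichel and Thomassen \cite{HST} showed that $h(G)\geq n/\log_2 n$ for every $n$-vertex triangulation. They conjectured that the minimum is attained by the double wheel, the join of a cycle and two non-adjacent vertices, which has $2(n-2)(n-4)$ Hamiltonian cycles. Brinkmann, Souffriau and Van Cleemput \cite{BSV} gave a linear bound, and the right order of magnitude is now known.

\begin{theorem}[Liu, Wang and Yu \cite{LWY}]\label{thm:lwy}
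Every $n$-vertex triangulation has $\Omega(n^2)$ Hamiltonian cycles.
\end{theorem}

Much more holds for special classes. Improving on \cite{BHT}, Alahmadi, Aldred and Thomassen \cite{AAT} proved that $h(G)=2^{\Omega(n)}$ if $G$ is $5$-connected. Lo and Qian \cite{LQ} allowed up to $\varepsilon n$ separating $4$-cycles, for a small constant $\varepsilon$. Liu and Yu \cite{LY} treated minimum degree $5$, and their result was extended as follows.

\begin{theorem}[Liu, Wang and Yu \cite{LWY}]
If any two vertices of degree $4$ in an $n$-vertex triangulation $G$ are at distance at least three, then $h(G)=2^{\Omega(n^{1/4})}$.
\end{theorem}

None of these results applies when vertices of degree $4$ are dense, as they are in a barycentric subdivision. As far as we know, Theorem \ref{thm:lwy} was the best bound even for triangulations of bounded degree.

In this paper, we describe all triangulations with few Hamiltonian cycles. They are built from the following pieces.

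\begin{definition}
A \emph{strip} with poles $a,b$ is a non-empty path whose vertices have degree $4$ and are adjacent to both $a$ and $b$.

A \emph{zigzag} with poles $a,b$ consists of a path $s_1\dots s_k$ $(k\geq 1)$ and strips $T_2,\dots,T_{k-1}$, disjoint from each other and from the poles, such that $s_i$ is adjacent to $a$ for odd $i$ and to $b$ for even $i$, and $T_i$ is the whole interior of the $4$-cycle formed by $s_{i-1}s_is_{i+1}$ and the pole joined to $s_{i-1}$ and $s_{i+1}$.

Let $\pi(G)$ be the least number of strips and zigzags that cover $V(G)$.
\end{definition}

A single vertex is a zigzag, so $\pi(G)\leq n$. A double wheel has $\pi\leq 3$.

\begin{theorem}\label{thm:main}
There are constants $\varepsilon,C>0$ such that every $n$-vertex triangulation $G$ satisfies
$$2^{\varepsilon\pi(G)^{1/78}}\leq h(G)\leq n^{C\pi(G)}.$$
\end{theorem}

Thus $h(G)\leq 2^{(\log n)^{O(1)}}$ if and only if $\pi(G)\leq(\log n)^{O(1)}$, and $h(G)\leq 2^{n^{o(1)}}$ if and only if $\pi(G)\leq n^{o(1)}$. In terms of the maximum degree we obtain the following.

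\begin{theorem}\label{thm:degree}
There is a constant $\varepsilon>0$ such that every $n$-vertex triangulation $G$ with maximum degree $\Delta$ satisfies
$$h(G)\geq 2^{\varepsilon n^{1/3}/\Delta^2}\qquad\text{and}\qquad h(G)\geq 2^{\varepsilon(n/\Delta)^{1/76}}.$$
\end{theorem}

So a triangulation with polynomially many Hamiltonian cycles has a vertex of degree $n/(\log n)^{O(1)}$. This is best possible up to the power of the logarithm. Indeed, the Cartesian product of $C_4$ and a path is a quadrangulation, say with $k$ faces and $k+2$ vertices. Fill all faces with strips of equal length to get a triangulation with $\Delta=O(n/k)$. A Hamiltonian cycle has at most $2k+4$ edges leaving the strips, and at least two leave each strip. Hence it omits at most two edges of the strips, and $h\leq 2^{O(k)}n^2$. Now take $k=\Theta(\log n)$.

Both theorems rest on the next proposition, in which $\gamma(G)$ is the domination number.

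\begin{proposition}\label{prop:key}
Let $G$ be an $n$-vertex triangulation with maximum degree $\Delta$, and let $L=\log_2h(G)$. Then {\rm(i)} $\gamma(G)=O(L^{76})$ and {\rm(ii)} $n=O(\Delta^6L^3)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
The first bound is (ii). The second follows from (i), since $\gamma(G)\geq n/(\Delta+1)$.
\end{proof}

Our plan comes from the work of Ghosh, Gy\H ori, Janzer, Paulos, Salia and Zamora \cite{GGJ} on induced $5$-cycles in planar graphs. They show that in a near-extremal graph almost all regions of a large $K_{2,t}$ are empty, and from this they recover first the rough and then the fine structure of the graph. A strip is an empty $K_{2,t}$ in their sense. We need their principle also for $K_{2,t}$-minors. The way we build cycles, by following a boundary and absorbing what it cuts off, goes back to Whitney \cite{Wh}, Tutte \cite{Tu} and Thomassen \cite{Th}.

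In Section \ref{sec:reduce}, we give a recursive construction of Hamiltonian cycles in which some steps offer two choices. Some run of it meets at most $L$ choices.

In Section \ref{sec:thick}, we bound the diameter of $G$ and show that a $K_{2,t}$-minor rooted at two vertices is almost empty.

In Section \ref{sec:rough}, we deduce that the construction cannot get far without meeting a choice, which proves Proposition \ref{prop:key}.

In Section \ref{sec:fine}, we pass from a small dominating set to strips and zigzags, and prove Theorem \ref{thm:main}.

\section{Preliminaries}
From now on $G$ is a triangulation and $L=\log_2h(G)$. All implied constants are absolute.

A \emph{patch} is a simple plane graph in which the outer face is bounded by a cycle, all other faces are triangles, and every triangle bounds an inner face. Its vertices are \emph{outer} or \emph{inner}. The neighbours of an outer vertex $x$ form an induced path, the \emph{side} of $x$. The \emph{corner} at an outer edge is the third vertex of the inner face on that edge.

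We use the following standard facts. If the outer cycle of a patch is chordless and has length at least $4$, then the patch is $3$-connected, its inner vertices induce a connected graph, and each outer vertex has an inner neighbour. This applies to $G-a$ for every vertex $a$. It also applies to every \emph{quad}, that is, a patch with an outer $4$-cycle and at least one inner vertex.

\begin{lemma}[Thomas and Yu \cite{TY}, Sanders \cite{Sa}]\label{lem:three}
Any three edges of the outer cycle of a $2$-connected plane graph $H$ lie on a cycle $T$ such that every component of $H-V(T)$ has at most three neighbours on $T$, and at most two if it meets the outer cycle.
\end{lemma}

Call a cycle $T$ of a patch $H$ \emph{good} if every component of $H-V(T)$ has at most two neighbours on $T$. A connected set of inner vertices has at least four neighbours, so Lemma \ref{lem:three} provides good cycles. In a $3$-connected patch, good cycles are Hamiltonian.

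A \emph{task} $\sigma$ is a patch with two specified vertices, its \emph{ends}. The outer vertices which are not ends are \emph{idle}. A \emph{solution} is a path between the ends whose vertices are exactly the non-idle ones, and $f(\sigma)$ is the number of solutions.

A vertex $y$ on the side of $x$ is \emph{free} if no inner vertex off the side has neighbours on the side both before and after $y$. In particular, the first and last vertices of a side are free.

\begin{definition}
We use three kinds of tasks.
\begin{itemize}
\item A \emph{quad task} is a quad with two outer ends.
\item A \emph{pentagon task} has outer cycle $qAxBr$ and ends $A,B$, where $xq$ and $xr$ are not edges. We call $x$ its \emph{base}.
\item A \emph{side task} is a quad with outer cycle $xprq$ in which $x$ and $r$ have no common inner neighbour. One end is $\tau\in\{p,r,q\}$. The other, the \emph{token} $z$, is an inner vertex on the side of $x$. A free neighbour $y$ of $z$ on this side is specified as the \emph{wall}. The task is \emph{closed} if $y=\tau$.
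\end{itemize}
\end{definition}

Let $z$ be the corner of a quad at an outer edge $e$, and let $\tau$ be an outer vertex not on $e$. Deleting $e$ gives a pentagon task with ends $z,\tau$, which we call a \emph{corner task} on the quad.

Let $\alpha,\beta$ be consecutive neighbours of a vertex $a$ of $G$, and let $c$ be another neighbour. To \emph{split} $a$ is to replace it by adjacent vertices $q$ and $r$, joined to its neighbours from $\alpha$ to $c$ and from $c$ to $\beta$ respectively. This gives a quad with outer cycle $\alpha\beta rq$. Its solutions with ends $\alpha,\beta$ correspond to the Hamiltonian cycles of $G$ containing $\alpha a\beta$.

\section{Reducing a task}\label{sec:reduce}
We give each task one or two \emph{options}. An option is a list of edges and at most three tasks, its \emph{children}, whose solutions concatenate to a solution of the given task. A task is \emph{branching} if it has two options and \emph{forced} otherwise. Every edge that we add has an idle end, so it is never used by a solution.

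\paragraph{Side tasks.} Let $Q$ be the quad. Exchanging $p$ and $q$ if necessary, write the side of $x$ as $p=u_0,\dots,u_{k+1}=q$ with $y=u_{i-1}$ and $z=u_i$. Let $j\geq i$ be maximal such that $y$ and $z'=u_j$ have a common inner neighbour $w$ off the side. The face on $yz$ which avoids $x$ shows that $j$ exists.

If $z'=z$, then $w$ is unique, and we form $Q'$ by replacing the edge $yz$ with $xw$. Otherwise, choose $w$ so that the quad $D$ bounded by $xywz'$ is maximal, and form $Q'$ by replacing the inner vertices of $D$ with the edge $xw$. Then $z$ is the corner of $D$ at $xy$, so there are corner tasks on $D$ from $z$ to $z'$ and from $z$ to $w$.

Since $y$ is free and $j$ is maximal, $w$ has no neighbour on the side before $y$ or after $z'$. Hence $Q'$ is a quad. Moreover, \emph{$w$ is free in $Q'$}: a vertex violating this would contradict the freeness of $y$, the choice of $j$, or the choice of $w$.

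In the first three cases below, $w$ is not adjacent to $r$.
\begin{enumerate}[label=(S\arabic*)]
\item If $z'=z$, the only child is $Q'$ with token $z$ and wall $w$.
\item If $z'=q$, go from $z$ to $w$ through $D$, and then from $w$ to $\tau$ through $Q'$. The second child is a corner task if $\tau\neq q$ and a closed task if $\tau=q$.
\item If $z'\notin\{z,q\}$, the first option is to go from $z$ to $z'$ through $D$, and to continue in $Q'$ with token $z'$ and wall $w$. If $y$ or $z'$ is free in $Q'$, the second option is to go from $z$ to $w$ through $D$, and to continue in $Q'$ with token $w$ and that vertex as the wall. The options visit $w$ and $z'$ in different orders.
\item Let $w$ be adjacent to $r$. Then $Q'$ consists of a part $Q_p$ bounded by $xwrp$ and a part $Q_q$ bounded by $xwrq$. If $y=p$, then $Q_p$ has no inner vertex. Otherwise it is a quad with corner $y$ at $xw$. The same holds for $Q_q$, with $z',q$ in place of $y,p$.

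Suppose that $\tau\neq q$. Go from $z$ to $z'$ through $D$ (if $z'\neq z$), from $z'$ to $w$ by the closed task on $Q_q$, along $wy$, and from $y$ to $\tau$ by the corner task on $Q_p$. If $z'=q$, replace the first two parts by the corner task from $z$ to $w$ on $D$. If $y=p$, replace the last two by the edge $w\tau$.

Suppose that $\tau=q$. Let $z''$ be the first of $u_i,\dots,u_j$ adjacent to $w$, and if $z''\neq z$, let $D''$ be the quad bounded by $xywz''$. We first reach $w$. If $y=p$, use the corner task on $D''$, or the edge $zw$ when $z''=z$. If $y\neq p$, go to $y$ by the closed task on $D''$, or by the edge $zy$ when $z''=z$, and then to $w$ by the closed task on $Q_p$. We finish inside the cycle $xz''wrq$ of $Q$. If $z''=z$, this is a pentagon task from $w$ to $q$ with base $r$. Otherwise, use the edge $wz''$, followed if $z''\neq q$ by the pentagon task from $z''$ to $q$ with base $x$.
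\end{enumerate}

The \emph{sweep} of a side task is the sequence obtained by applying (S1) and the first option of (S3) for as long as possible. Its last step is (S2) or (S4).

\begin{lemma}\label{lem:sweep}
After a forced step {\rm(S3)}, the next step has $z'\neq z$. The last step of a sweep has at most two side tasks as children, and they are closed. If the sweep starts at a closed task, the only possible such child is $Q_q$.
\end{lemma}

\begin{proof}
After a forced step (S3), $z'$ is not free, so some inner vertex has neighbours on the side before and after $z'$. The former must be $w$, because $w$ is free. This gives the first statement. The others can be read off from (S2) and (S4), since $\tau=p$ throughout the sweep of a closed task.
\end{proof}

\paragraph{Quad tasks.} Let the outer cycle be $xprq$, labelled so that the ends are $x$ and $\tau\in\{p,r\}$. Here and below, if a $4$-cycle has no vertex inside, then going through it means using the edge between the two ends. This edge is present in every case where we need it.
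\begin{enumerate}[label=(Q\arabic*)]
\item If $x$ has a single inner neighbour $s$, use $xs$ and go from $s$ to $\tau$ through $sprq$.
\item Otherwise, if $x$ and $r$ have a common inner neighbour $s$, go from $x$ to $s$ through $xsrq$ and from $s$ to $\tau$ through $xprs$. If $\tau=r$, the second option takes the two $4$-cycles in the other order. One of them has a vertex inside, so the options give different solutions.
\item Otherwise, there are two options: step from $x$ to the corner at $xp$ or to the corner at $xq$, and continue with the side task whose wall is $p$ or $q$ respectively.
\end{enumerate}

\paragraph{Pentagon tasks.} Let the outer cycle be $qAxBr$. Apply the first rule that is applicable, where each rule includes its mirror image.
\begin{enumerate}[label=(P\arabic*),start=0]
\item If the outer cycle has a chord, then the task is either a quad task or is solved by the edge $AB$.
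\item If an inner vertex $s$ is adjacent to $x$ and $r$, use the pentagon task bounded by $qAxsr$, and go from $s$ to $B$ through $sxBr$.
\item If an inner vertex $s$ is adjacent to $q$ and $B$, use the pentagon task bounded by $xAqsB$, with base $q$, and go from $s$ to $B$ through $sqrB$.
\item If an edge $vw$ joins an inner neighbour $v$ of $q$ to an inner neighbour $w$ of $x$, take the one farthest from $A$. The first option goes from $A$ to $w$ inside $qAxwv$, and continues inside $qwxBr$ after adding $qw$. The second goes from $A$ to $v$ inside $qAxwv$, and continues inside $qvxBr$ after adding $xv$. These are pentagon tasks by the choice of $vw$ and because (P0)--(P2) do not apply. The options visit $v$ and $w$ in different orders.
\item Otherwise, add the edge $qx$ so that $A$ becomes inner. This gives a side task $\sigma_A$ on the side of $q$, with token $A$, wall $x$ and the same solutions. Define $\sigma_B$ symmetrically. If the sweep of one of them contains a branching task, we take one such as the only option. If not, both are options.
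\end{enumerate}

Every child has fewer non-idle vertices than its parent, except in (P0), (P4) and (S1). The first two lead to a quad task or a side task, and (S1) lengthens the side. So the recursion terminates. Let $g(\sigma)$ be the number of solutions it generates.

\begin{lemma}\label{lem:count}
We have $f(\sigma)\geq g(\sigma)\geq1$, and $g(\sigma)$ is the sum over the options of the product of $g$ over the children.
\end{lemma}

\begin{proof}
It remains to separate the two options of (P4). Let $c$ be the corner at $qr$. Since (P1) and (P3) do not apply, the first step for $\sigma_A$ has $z'=z$. After it, the base $x$ is no longer the wall. Hence no inner neighbour of $x$ in the pentagon becomes the token or lies inside a quad $D$ of this sweep, or inside the quad called $Q_q$ in (S4). On the other hand, $c$ does lie inside one of these quads. So in every solution generated by $\sigma_A$, read from $A$ to $B$, the vertex $c$ comes before all inner neighbours of $x$. For $\sigma_B$ it comes after them.
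\end{proof}

In particular, splitting a vertex shows that $h(G)\geq4$, so $L\geq2$. The last statement of the next lemma is essentially due to Liu and Yu \cite{LY}.

\begin{lemma}\label{lem:quad}
Apply forced steps repeatedly to a quad task $\sigma$ and its descendants. Each vertex $s$ used is adjacent to an idle vertex of $\sigma$, and to both if the ends of $\sigma$ are opposite. If $f(\sigma)=1$, this holds for every inner vertex.
\end{lemma}

\begin{proof}
For opposite ends the only forced step is (Q1). It keeps the idle pair, and $s$ is adjacent to both of its vertices. For adjacent ends, $s$ is adjacent to an idle vertex, and each child either has adjacent ends and the same idle pair, or has opposite ends and keeps one idle vertex. If $f(\sigma)=1$, all steps are forced.
\end{proof}

\section{Excluding a thick $K_{2,t}$}\label{sec:thick}
If $a$ and $b$ have $t\geq2$ common neighbours, we call the faces of the resulting $K_{2,t}$ its \emph{sectors}. The first lemma is our counterpart of the emptiness principle of \cite{GGJ}. Common neighbours are used in a similar way in \cite{LY,LWY}.

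\begin{lemma}\label{lem:sector}
At most $L+4$ sectors have a vertex inside.
\end{lemma}

\begin{proof}
Fix a Hamiltonian cycle. In all but four non-empty sectors $asbs'$, it has no edge from the interior to $a$ or $b$, so it covers the interior by a path from $s$ to $s'$. By Lemma \ref{lem:quad}, each of these paths can be replaced by another one, independently.
\end{proof}

A set $Y\subseteq V(G)\setminus\{a,b\}$ is \emph{thick} for $a,b$ if it is connected and contains a neighbour of $a$, a neighbour of $b$, and a vertex adjacent to neither. The aim of this section is the following extension.

\begin{lemma}\label{lem:thick}
For any two vertices $a,b$, every family of disjoint thick sets has size $O(L^3)$.
\end{lemma}

We begin by bounding distances.

\begin{lemma}\label{lem:diam}
The diameter of $G$ is $O(L)$.
\end{lemma}

\begin{proof}
We show that if $H$ is a patch with outer cycle $Z$, $e=uv$ is an edge of $Z$, and $s$ is at distance more than $2k$ from $Z$, then at least $2^k$ good cycles contain $e$ and $s$. The lemma follows by taking $H=G-a$ and inserting $a$ into $e$. We use induction on $|V(H)|$.

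Suppose that a chord $e'$ cuts $H$ into patches $H_1\ni s$ and $H_2$. If $e\in H_1$, the good cycles of $H_1$ are good in $H$. If $e\in H_2$, glue a good cycle of $H_2$ through $e,e'$ to each good cycle of $H_1$ through $e',s$, and delete $e'$. So we may assume that $Z$ is chordless and, by Lemma \ref{lem:three}, that $k\geq1$.

Orient $Z$ so that $v$ follows $u$. A \emph{cover} of $u$ is a path $awb$, with $a,b\in Z-u$ and $w$ inner, which separates $u$ from $s$.

Assume first that $u$ has no cover. Let $P=Z-u$, a path from $v$ to the predecessor $u^-$ of $u$. Let $t$ be the corner at $u^-u$, and let $H'$ be the block of $H-P$ containing $ut$. Then $s\in H'$. Indeed, otherwise an inner vertex $w$ separates $u$ from $s$ in $H-P$, and the face of $H[V(Z)\cup\{w\}]$ containing $s$ yields a cover. Every outer vertex of the patch $H'$ has a neighbour on $P$, so $H'$ has at least $2^{k-1}$ good cycles $T$ through $ut$ and $s$.

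Fix such a $T$. Each component of $H-P-V(T)$ has at most two neighbours on $T$. As $T$ is connected, the component is the interior of a cycle formed by a subpath of $P$ and one or two consecutive further vertices, which lie on $T$. These subpaths are edge-disjoint. Joining a new outer vertex to such a subpath gives a quad task or a pentagon task with the same ends as the subpath, and we replace the subpath by a solution. Adding $u^-t$ and $T-ut$ gives a Hamiltonian path from $v$ to $u$ in which all of $P$ comes before $s$. Distinct $T$ give distinct paths. In this case we put $U=\{u\}$ and $w=u$.

Now assume that $u$ has a cover. Choose one for which the set $U$ of vertices strictly on the side of $u$ is maximal, with $a,u,b$ in this order on $Z$. It cuts $H$ into patches $H_1\ni s$ and $H_2\ni u$. By maximality, $H_1$ is chordless and $w$ has no cover in $H_1$. The distance from $s$ to the outer cycle has dropped by at most one. So the previous argument gives $2^{k-1}$ Hamiltonian paths of $H_1$ from $b$ to $w$ in which all of $Z-U$ comes before $s$.

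In the patch $H_2-a$, take a good cycle through $wb$, $e$ and the successor of $a$ on $Z$. It is Hamiltonian, since a missed component would be cut off by a chord of $Z$ or of the side of $a$. Deleting $wb$ and $e$ from it, we extend each of our paths to a Hamiltonian path of $H$ from $v$ to $u$ in which $Z-U$ comes before $s$.

Symmetrically, there are $U',w'$ and $2^{k-1}$ such paths in which $Z-U'$ comes after $s$. If $V(Z)\subseteq U\cup U'$, then $\{w,w'\}$ separates $s$ from $Z$, contrary to $3$-connectivity. So the two families are disjoint.
\end{proof}

A \emph{frame} is a task with idle vertices $x,q,r$ which is either a pentagon task with outer cycle $qAxBr$ (an \emph{open} frame) or, up to exchanging $q$ and $r$, a closed task with outer cycle $xprq$ and $\tau=p$. Its \emph{front} $F$ is the set of non-idle neighbours of $x$, and its \emph{tip} $c$ is the corner at $qr$. We \emph{advance} a frame as follows, provided that $c\notin F$ and that $c$ never plays the role of $w$.

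If the frame is closed, perform its sweep. As long as the last step is (S4), go on with the sweep of $Q_q$. Eventually (S2) produces an open frame.

If the frame is open, apply (P1) and its mirror image for as long as possible. Then add $xq$, and perform the sweep on the side of $x$ with token $A$ and wall $q$. Its last step produces a closed frame, namely $Q'$ in (S2) or $Q_p$ in (S4). We could equally start from $B$.

The tip is unchanged, and solutions of the new frame extend to solutions of the old one. The following facts are immediate from (S1)--(S4).
\begin{enumerate}[label=(F\arabic*)]
\item All of $F$ is discarded, except possibly $\tau$. The new front consists of vertices which played the role of $w$, and possibly $\tau$.
\item Each $w$ has a neighbour in $F$, except that the last $w$ for a closed frame may instead be adjacent to $q$ and to an earlier $w$.
\item A surviving non-idle vertex off the new front keeps all its edges.
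\item For an open frame, each component of the discarded vertices outside $F$ has at most two surviving non-idle neighbours outside $F$.
\end{enumerate}

Let $R$ be a quad with outer cycle $\alpha\beta rq$ and corner $c$ at $qr$. Write $f(R)$ for its number of solutions with ends $\alpha,\beta$. A \emph{rung} is an edge of $R-\{q,r,c\}$ joining a neighbour of $q$ to a neighbour of $r$.

\begin{lemma}\label{lem:long}
If both ends of every rung other than $\alpha\beta$ are adjacent to $c$, then the distance from $\{\alpha,\beta\}$ to $c$ in $R-\{q,r\}$ is $O(1+\log f(R))$.
\end{lemma}

\begin{proof}
Join a new vertex $x$ to $\beta,\alpha,q$ to get a closed frame with token $\alpha$. Advancing it discards $\alpha$. By (F2), each advance brings the front closer to $c$ by at most two. It is therefore enough to show the following for every open frame that we reach whose front is at distance at least $3$ from $c$: it has two disjoint families of solutions, each extending all solutions of a frame whose front is within distance one of $F$.

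Apply (P1) as above, and consider the sweeps from $A$ and from $B$. Suppose that the first step from $A$ has $z'\neq z$. Its vertex $w$ is adjacent to $q$, so it is not adjacent to $r$, and by our assumption on rungs it is not adjacent to $B$. Thus the step is (S3), with two options because the wall $q$ is free. The first leads on to a closed frame, and the second has the same solutions as an open frame with end $w$. The same applies to $B$.

Otherwise, no inner neighbour of $r$ has a neighbour in $F-B$. So the sweep from $A$ ends with $z'=B$ in (S2) or with $z''=B$ in (S4). In the resulting solutions all of $F-B$ comes before $c$. Likewise, in those from $B$, all of $F-A$ comes after $c$. As $AB$ is not a rung, $F\neq\{A,B\}$, and the two families are disjoint.
\end{proof}

Splitting a vertex gives a quad whose only rung is $\alpha\beta$. This yields the following.

\begin{corollary}\label{cor:link}
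Any two neighbours of a vertex $a$ are at distance $O(L)$ in $G-a$.
\end{corollary}

\begin{lemma}\label{lem:cells}
If $f(R)\leq h(G)$, then every family of disjoint sets of inner vertices of $R$ which are thick for $q,r$ has size $O(L^2)$.
\end{lemma}

\begin{proof}
Together with $qr$, the rungs bound nested quads $R=R_0\supset\dots\supset R_m$. Let $R_j'$ be $R_j$ with the interior of $R_{j+1}$ contracted to a vertex, and let $R_m'=R_m$. The contracted vertex has only two non-idle neighbours, so $f(R)\geq\prod_jf(R_j')$. By Lemma \ref{lem:quad}, at most $L$ of the $R_j'$ contain a vertex adjacent to neither $q$ nor $r$.

Consider the thick sets having such a vertex in a given $R_j'$. All but four avoid the ends of its two rungs, so they lie between these rungs and meet every path in $R_j'-\{q,r\}$ from the first rung to the corner at $qr$. By Lemma \ref{lem:long}, there are $O(L)$ of them.
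\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thick}]
If there are sectors, each thick set has a vertex inside one, and all but two of the sets with a vertex inside a given sector lie in it. So by Lemma \ref{lem:sector} it suffices to show that $k=O(L^2)$ for disjoint thick sets $Y_1,\dots,Y_k$ which avoid the common neighbours of $a,b$ and lie in one sector, if sectors exist.

Take an $a$--$b$ path $P_j$ through each $Y_j$, and a shortest path $a,p_1,\dots,p_d=b$ in $G$. By Lemma \ref{lem:diam}, $d=O(L)$. The paths $P_j$ cut the sphere into $k$ closed regions. Let $\Lambda$ be one containing all common neighbours if $d\leq2$, and one containing $p_1$ otherwise. Number the paths cyclically so that $\Lambda$ lies between $P_k$ and $P_1$. Let $\Omega_t$ be the set of vertices other than $a,b$ in the closed region between $P_t$ and $P_{k+1-t}$ away from $\Lambda$. Its distance from $\Lambda$ in $G-\{a,b\}$ is at least $t-1$. Put $t=2d+2$. We may assume that $k>2t+10$. Let $c$ be the vertex after $a$ on $P_{\lfloor k/2\rfloor}$.

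We define a frame with tip $c$ whose solutions extend to Hamiltonian cycles of $G$ by adding $a$. If $d$ is even, split $a$ with $\alpha=p_1$ and form a closed frame as in Lemma \ref{lem:long}. If $d$ is odd, let $A,p_1,B$ be consecutive neighbours of $a$. Replace $a$ by $x,q,r$, where $x$ is joined to $A,p_1,B$, and the adjacent vertices $q,r$ are joined to the neighbours from $A$ to $c$ and from $c$ to $B$. This is an open frame.

Advance the frame $d$ times, and let $F_i$ be the front before the $i$th advance. The last advance is applied to an open frame. For $i\leq d$, (F2) shows by induction that $F_i$ is within distance $i$ of $a$. Hence $b\notin F_i$ for $i<d$, and $F_i-b$ is within distance $2i-1$ of $\Lambda$ in $G-\{a,b\}$. (If the exceptional vertex in (F2) is adjacent to $b$, it lies in $\Lambda$.) As $c$ is not adjacent to $b$, the same estimate shows that $c$ never plays the role of $w$.

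We claim that $p_i\in F_i$ for all $i\leq d$. If $p_i\in F_i$ and $i<d$, then $p_i$ is discarded by (F1). By (F3), $F_{i+1}$ meets the walk from $c$ along $P_{\lfloor k/2\rfloor}$ to $b$ and then along $p_d,\dots,p_i$. By the distance bounds it can do so only at $p_{i+1}$. Thus $b\in F_d$, and the last advance discards $b$.

No vertex of $\Omega_t$ belongs to $F_d-b$ or has a neighbour there. The neighbours of $a$ in $\Omega_t$ form a path through $c$ and are not adjacent to $b$, so they survive by (F2) and (F3). We claim that all of $\Omega_{t+3}$ survives. It survives the first $d-1$ advances by (F3), so suppose that it meets a component $K$ as in (F4) in the last one. If $K\not\subseteq\Omega_t$, then $K$ meets three paths $P_j$ in $\Omega_t$ and has a surviving neighbour on each, contradicting (F4). If $K\subseteq\Omega_t$, then its neighbours in $G$ are at most two surviving vertices and $b$, contradicting $4$-connectivity.

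The final frame is closed, say with outer cycle $xprq$ and token $z$. Contract $qr$ back to $a$ and delete $xp$. This gives a quad with outer cycle $zpax$ and the same solutions. Indeed, the remaining neighbours of $a$ in $G$ form an induced path, and $x,r$ had no common inner neighbour. A vertex of $\Omega_{t+3}$ is adjacent to $x$ exactly when it is adjacent to $b$ in $G$, by (F2) and (F3). So all but $O(L)$ of the $Y_j$ are thick for $a,x$, and Lemma \ref{lem:cells} applies.
\end{proof}

\section{The rough structure of triangulations with few cycles}\label{sec:rough}
Delete an edge $ab$ of $G$, and regard the result as a quad task whose ends are the two common neighbours of $a$ and $b$. Its solutions extend to distinct Hamiltonian cycles. Grow a tree $\mathcal T$ of tasks from this root, always taking an option for which the product of $g$ over the children is smallest. By Lemma \ref{lem:count} and induction, $\mathcal T$ has at most $L$ branching tasks.

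Call a task of $\mathcal T$ \emph{special} if it is branching or is reduced by (P4). A forced step (P4) is followed by a sweep leading to a branching task, so there are at most $2L$ special tasks. Removing them leaves $O(L)$ \emph{forced subtrees}, which are built from the following parts.
\begin{itemize}
\item A \emph{quad tree} consists of forced quad tasks.
\item A \emph{pentagon chain} is a sequence of steps (P1) and (P2), possibly followed by (P0). At most one quad tree hangs from each step.
\item A \emph{run} is the part of a sweep before its first branching task. At most three pentagon chains hang from each step. By Lemma \ref{lem:sweep}, the steps (S1) of a run precede its steps (S3).
\item A \emph{closed chain} is a sequence of runs starting at closed tasks, each of which ends by producing the next as $Q_q$.
\end{itemize}
By Lemma \ref{lem:sweep}, the side tasks of a forced subtree form one run followed by at most two closed chains.

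In every task of $\mathcal T$, the non-idle vertices span a subgraph of $G$, drawn as in $G$. Edges at idle vertices may have been added. We now represent them by paths of $G$.

\begin{lemma}\label{lem:legs}
Let $Q$ be the patch of a task of $\mathcal T$ not produced by {\rm(S1)}. Each idle vertex $x$ has a set $W_x\subseteq V(G)$ of $O(L)$ \emph{hubs}, and each edge $xv$ with $v$ inner and not an end has a \emph{leg}, a path in $G$ from $v$ to $W_x$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The sets $W_x$ are disjoint, and $W_x\cap V(Q)=\{x\}$.
\item The interiors of the legs are disjoint, and avoid $V(Q)$ and the hubs.
\item Among the edges from $v$ to inner vertices, the leg leaves $v$ in the same position as $vx$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the path from the root. Each idle vertex is a hub of itself, and an edge that was not added is its own leg. We keep a leg for the token too, unless the token was an end that became inner in (P4).

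The only other edges needing a leg are the edges $xw$ of side steps. In such a step, add $z$ to $W_x$ if $z'=z$ or if $z$ has no leg. If $z'=z$, the leg of $xw$ is the edge $wz$. Otherwise, it runs from $w$ to $z$ through the interior of $D$, and then along the leg of $xz$ unless $z\in W_x$. In each child we drop the hubs other than $x$ at which no leg ends. A child that needs a leg ending at $z$ contains $z$ only if it is produced by (S1). So (i)--(iii) hold.

By Lemma \ref{lem:sweep}, a run creates at most one hub, and this hub is dropped when we pass to the next run of a closed chain. Hence each forced subtree and each special task contributes $O(1)$ hubs.
\end{proof}

Fix a largest set of vertices of $G$ at pairwise distance at least three, and call them \emph{marks}. Each vertex is adjacent to at most one mark. By a theorem of B\"ohme and Mohar \cite{BM}, the domination number of a planar graph is at most a constant times the size of such a set. So we have to count the marks.

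\begin{lemma}\label{lem:nested}
Let $Q$ be as in Lemma \ref{lem:legs}, and let $\Gamma_1,\dots,\Gamma_m$ be cycles of length at most $5$ in $Q$ whose closed discs are nested. Let $Y_1,\dots,Y_m$ be disjoint connected vertex sets of $G$ such that $Y_i$ contains a mark and meets $\Gamma_i$, and no leg meets two of them. Then $m\leq M$ for some $M=O(L^{25})$.
\end{lemma}

\begin{proof}
Each $\Gamma_i$, together with the legs of its edges, meets at most ten sets $Y_j$. Keeping at least $m/21$ indices, we may assume that it meets no $Y_j$ with $j\neq i$. By the sunflower lemma \cite{ER}, $k=\Omega(m^{1/5})$ of the sets $V(\Gamma_i)$ have the same pairwise intersection $S$. Discarding $O(1)$ of them, we may assume that $\Gamma_i-S$ contains no outer vertex and no end. Note that $Y_i$ meets $\Gamma_i-S$. We show that $k=O(L^5)$.

If $S=\emptyset$, we have $k$ disjoint nested cycles of $G$, and Lemma \ref{lem:diam} applies.

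Otherwise, take a component of $\Gamma_i-S$ meeting $Y_i$. It is a path, joined to $S$ by an edge of $\Gamma_i$ at each end. Extend it along the legs of these two edges, treating a non-idle vertex of $S$ as its own hub. For $\Omega(k/L^2)$ indices the extended path ends at the same hubs $a,b$.

If $a\neq b$, the interiors of these paths, together with the sets $Y_i$, are disjoint and connected. All but two are thick, since they contain marks. So Lemma \ref{lem:thick} applies.

If $a=b$, then $|S|=1$ by (i), and we have cycles of $G$ which share only $a$. The inner vertices of $Q$ induce a connected graph, so by (iii) each cycle separates the same inner vertices as the corresponding $\Gamma_i$. Thus a path in $G-a$ from the first cycle to the last meets all the others, and Corollary \ref{cor:link} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
A vertex is \emph{active} in a task if it is inner and has no added edge. It is \emph{used up} at a task of $\mathcal T$ if it is active there but in none of the children. All but four vertices of $G$ are used up somewhere, and each task uses up $O(1)$ vertices.

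\begin{claim}\label{cl:marks}
A forced subtree uses up $O(M^3)$ marks.
\end{claim}

\begin{proof}
A quad tree uses up only its vertices $s$. By Lemma \ref{lem:quad}, the active ones are adjacent in $G$ to one of two fixed vertices. So it uses up at most two marks.

In a pentagon chain, let $\Gamma_i$ be the outer cycle after the $i$th step. Let $Y_i$ consist of its vertex $s$ and the interior of the $4$-cycle that it cuts off. By Lemma \ref{lem:nested}, applied in the first pentagon, at most $M$ sets $Y_i$ contain a mark. So the chain and its quad trees use up $O(M)$ marks.

In a run, the steps (S1) use up only neighbours of one token, hence at most one mark. Consider its $i$th step (S3), with data $y_i,w_i,D_i$, and let $Y_i$ consist of $w_i$ and the interior of $D_i$. After this step $y_i$ is not free, while $w_i$ is free. So an inner vertex $c_i$ off the side is adjacent to $w_i$ and to a vertex $t_i$ of the side before $y_i$. Choose $t_i$ as early as possible, and let $\Gamma_i=xt_ic_iw_i$. Later steps (S3) of the run do not affect $\Gamma_i$, because $c_i$ has a neighbour before the wall.

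These cycles are nested. Indeed, $w_{i+1}$ is outside $\Gamma_i$, so $c_{i+1}$ is not inside it. If $t_{i+1}$ were inside, then $c_{i+1}=c_i$, contrary to the choice of $t_{i+1}$. By the construction of the legs, no leg of the quad left by the last step (S3) meets two sets $Y_i$. So at most $M$ of them contain a mark, and the run, with all that hangs from it, uses up $O(M^2)$ marks.

In a closed chain, consider the $i$th run, other than the last. Let $\Gamma_i=xz'wrq$, where $z',w$ come from its last step. These are nested cycles in the first quad of the chain. Let $Y_i$ be the set of vertices which are inner at the start of the run but not in $Q_q$. It consists of $w$, the interior of $Q_p$ and the interiors of the quads $D$ of the run, so it is connected. Again at most $M$ of these sets contain a mark. Hence the chain, with all that hangs from it, uses up $O(M^3)$ marks.
\end{proof}

There are therefore $O(LM^3)=O(L^{76})$ marks, which proves (i). For (ii), it suffices to prove the following.

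\begin{claim}
A forced subtree has $O(\Delta^6L^2)$ tasks.
\end{claim}

\begin{proof}
By Lemma \ref{lem:legs}, an idle vertex has $O(\Delta L)$ inner neighbours at the start of each run, chain or quad tree. In a run or a closed chain, each step either moves the token forward along the initial side, or takes as $w$ a new neighbour of the token. So there are $O(\Delta^2L)$ side tasks. By Lemma \ref{lem:quad}, a quad tree has $O(\Delta L)$ tasks. It remains to show that a pentagon chain and its quad trees have $O(\Delta^4L)$ tasks.

Call a step of the chain \emph{exceptional} if $s$ is adjacent to an idle vertex of the first pentagon. There are $O(\Delta L)$ such steps. In every step $s$ is adjacent to the new base, so each vertex is the new base of at most $\Delta$ non-exceptional steps.

Consider consecutive non-exceptional steps. While a vertex is an end, it keeps its two neighbours on the outer cycle, and one of them is the base. So this lasts at most $2\Delta$ steps. An idle vertex never becomes an end again. If it stays on the outer cycle and is the base neither before nor after a step, then the step is (P1), which keeps the base. This can happen at most $\Delta$ times in a row. Hence every vertex leaves the outer cycle within $O(\Delta^2)$ steps, and it never returns.

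By Lemma \ref{lem:diam}, only $O(L)$ outer cycles of the chain can be pairwise disjoint. So the chain has $O(\Delta^3L)$ steps. By Lemma \ref{lem:quad}, each of its quad trees has at most $2\Delta$ steps, apart from those using a neighbour of an idle vertex of the first pentagon, of which there are $O(\Delta L)$ in total.
\end{proof}

Thus $\mathcal T$ has $O(\Delta^6L^3)$ tasks, and (ii) follows.
\end{proof}

\section{The fine structure of triangulations with few cycles}\label{sec:fine}
A \emph{ladder} between $a$ and $b$ is a sequence of faces in which consecutive faces share an edge joining two disjoint paths, one in $N(a)\setminus N[b]$ and one in $N(b)\setminus N[a]$, and each face consists of the next edge of one path and a vertex of the other. The face has \emph{type} $a$ or $b$ according to the path containing this edge. A \emph{block} is a maximal sequence of consecutive faces of the same type.

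A block of $m$ faces is a fan, and the $m-1$ inner vertices of its path form a strip. The edges between consecutive blocks form a path alternating between $N(a)$ and $N(b)$. So consecutive blocks which all have at least two faces form a zigzag. The next proof forbids a set of edges, an idea taken from \cite{AAT}.

\begin{lemma}\label{lem:ladder}
A ladder has $O(L)$ blocks consisting of one face. Hence its vertices can be covered by $O(L)$ zigzags.
\end{lemma}

\begin{proof}
By symmetry, consider such blocks $\alpha\alpha'\beta$ of type $a$, other than the first and last block. The neighbours of $\beta$ are $\alpha,\alpha',b$ and two vertices of its own path. Choose every second one of these blocks, leaving at least one out, and replace each chosen edge $\alpha\alpha'$ by $a\beta$. In the resulting graph $G'$, every non-facial triangle contains the edge $ab$.

Now $G'$ has a Hamiltonian cycle avoiding the new edges. If $ab\notin E(G)$, split $a$ at an edge $\alpha\alpha'$ that we left out. If $ab\in E(G)$, solve the quad task on $G'-ab$ with $a,b$ idle. Each chosen $\beta$ is a common neighbour of $a$ and $b$ in $G'$ on the boundary of a non-empty sector. Rerouting as in Lemma \ref{lem:sector} uses only edges of $G$, so there are at most $L+4$ such sectors.
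\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the lower bound, take a dominating set $W$ of size $O(L^{76})$. Colour each vertex of $W$ by itself and each other vertex by a neighbour in $W$. The colour classes are connected. So the duals of the two-coloured edges form a plane graph with $|W|$ faces and all degrees $2$ or $3$. By Euler's formula, the two-coloured edges split into $O(|W|)$ sequences, each using only two colours, in which consecutive edges share a face.

Fix a sequence, with colours $a,b$. By Lemma \ref{lem:sector}, all but $O(L)$ common neighbours of $a$ and $b$ lie between two empty sectors. So the common neighbours are covered by $O(L)$ strips and single vertices. Delete from the sequence all edges meeting $a$, $b$ or a common neighbour.

What remains consists of $O(L)$ intervals. Indeed, if a remaining edge is next to a deleted one, then the third vertex $v$ of their face is one of the $O(L)$ exceptional common neighbours. Only two vertices outside $W$ are adjacent to $v$ and have its colour, so each $v$ occurs $O(1)$ times. Along an interval, the vertices of colour $a$ move in one direction around $a$, and similarly for $b$. Hence the interval is a single edge or a union of $O(1)$ ladders, and Lemma \ref{lem:ladder} covers it by $O(L)$ zigzags.

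Every vertex $v\notin W$, say of colour $a$, has a neighbour $u\notin N[a]$, say of colour $b$. Either the edge $uv$ was not deleted, or $v$ is a common neighbour of $a$ and $b$. So we have covered $V(G)\setminus W$, and $\pi(G)=O(|W|L^2)=O(L^{78})$.

For the upper bound, we show that the set of edges of a Hamiltonian cycle $T$ meeting a given piece takes $n^{O(1)}$ values. For a strip, the edges at its poles and at its two ends determine the rest.

For a zigzag, record the edges of $T$ at $a,b,s_1,s_2,s_{k-1},s_k$. All but $O(1)$ strips $T_i$ send no edge of $T$ to $a$ or $b$, and so send at least two to $\{s_{i-1},s_i,s_{i+1}\}$. The vertices $s_i$ have degree sum $2k$ in $T$. Hence all but $O(1)$ strips send exactly two such edges, and $T$ has $O(1)$ other edges at the $s_i$. Record these edges too.

A strip of the usual kind is traversed from end to end, and its two neighbours on $T$ determine how. Contract it to a vertex $t_i$. The edges $t_is_j$ form a grid with two rows and columns $t_is_i$. Between two recorded places, the number of edges of $T$ joining consecutive columns has constant parity. If it is odd, $T$ uses every column and alternates between the rows, which leaves two possibilities. If it is even, it is $0$ at most once, since $T$ contains no shorter cycle, and this leaves $O(n)$ possibilities.
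\end{proof}

\section{Concluding remarks}
We have determined $\log h(G)$ for every triangulation, up to a power and a factor of $\log n$. We have not determined the best exponents, and for the special classes treated in \cite{AAT,LY,LWY,LQ}, the bounds proved there are stronger than Theorem \ref{thm:main}. Our argument loses a factor at each level of Claim \ref{cl:marks}. We expect that no loss is necessary.

\begin{conjecture}
Every triangulation $G$ has $2^{\Omega(\pi(G))}$ Hamiltonian cycles.
\end{conjecture}

This would give exponentially many Hamiltonian cycles in triangulations of bounded degree. Our reductions use that all faces are triangles, and we do not know whether Theorem \ref{thm:degree} extends to all $4$-connected planar graphs.

\end{document}
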